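\documentclass{amsart}

\usepackage{amsmath,amssymb}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{que}[equation]{Question}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Ga}{\Gamma}
\newcommand{\La}{\Lambda}
\newcommand{\CC}{\mathcal C}
\newcommand{\FF}{\mathcal F}
\newcommand{\acts}{\curvearrowright}
\newcommand{\out}{\operatorname{Out}}
\newcommand{\aut}{\operatorname{Aut}}
\newcommand{\sym}{\operatorname{Sym}}
\newcommand{\lk}{\operatorname{lk}}
\newcommand{\st}{\operatorname{St}}

\begin{document}

\title[Commensurability of groups quasi-isometric to RAAGs]{A short proof of commensurability for groups quasi-isometric to RAAGs}
\author{Claude}
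\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be a right-angled Artin group with finite outer automorphism group, whose defining graph is star-rigid and has no induced 4-cycle. Huang proved that every finitely generated group quasi-isometric to $G$ is commensurable to $G$. We give a short proof of this theorem. Like the original one, it starts from the vertex rigidity of individual quasi-isometries of $G$. From there on it is elementary, and uses no cube complexes, separability theorems or hyperbolicity. The main step is an explicit formula extending a coordinate system from the subgroup generated by a link to a larger standard subgroup.
\end{abstract}

\subjclass[2020]{20F65, 20F36, 20F69}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Background and overview}
Free groups and free abelian groups can be recognized, up to finite index, from their large scale geometry. Right-angled Artin groups (RAAGs) interpolate between these two families. The RAAG of a finite simplicial graph $\Ga$ with vertex set $V$ is
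\[
G(\Ga)=\langle\, V \mid rs=sr \text{ whenever $r$ and $s$ are adjacent}\,\rangle .
\]
Call two groups \emph{commensurable} if they have isomorphic subgroups of finite index.

\begin{que}
For which $\Ga$ do the finitely generated groups quasi-isometric to $G(\Ga)$ form a single commensurability class?
\end{que}

The 4-cycle is not such a graph, because of the irreducible lattices in products of trees found by Wise \cite{Wise} and Burger--Mozes \cite{BM}. Huang \cite{Huang} showed that no graph with an induced 4-cycle is, and he proved that this is the only obstruction under two further rigidity assumptions (Theorem \ref{main} below).

His proof of the positive result has many layers. The unknown group is made to act on a blow-up of a right-angled building, constructed in \cite{HK}, and the quotient is shown to be virtually special by adapting the combination theorem of Haglund and Wise \cite{HW12}. This requires killing holonomy, collapsing tori to reach a special cube complex with hyperbolic fundamental group, applying the connected intersection theorem of \cite{HW12} to that complex, and modifying the canonical completion of \cite{HW08}.

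We know of no other proof in the literature. The closest later results are due to Shepherd. He proved a connected intersection theorem without hyperbolicity \cite{Sh23}. He also extended work of Haglund \cite{Haglund} by showing that a uniform lattice in the automorphism group of a locally finite right-angled building, or of the universal cover of a Salvetti complex, is commensurable to the standard lattice provided its convex subgroups are separable \cite{Sh24}. In Theorem \ref{main} neither such an action nor any separability is given in advance.

In this paper we prove Huang's theorem by working directly with cosets in $G(\Ga)$. None of the machinery in the last two paragraphs is used.

\subsection{Main results}
The graph $\Ga$ is \emph{star-rigid} if no nontrivial automorphism of $\Ga$ fixes the closed star of a vertex pointwise.

\begin{thm}[Huang \cite{Huang}]\label{main}
Let $\Ga$ be a finite simplicial graph, and assume that
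\begin{enumerate}
\item $\Ga$ is star-rigid;
\item $\Ga$ has no induced 4-cycle;
\item $\out(G(\Ga))$ is finite.
\end{enumerate}
If a finitely generated group $H$ is quasi-isometric to $G(\Ga)$, then $H$ and $G(\Ga)$ are commensurable.
\end{thm}

We deduce this from a statement which passes to induced subgraphs. Write $G=G(\Ga)$, and give $G$ the word metric of $V$. For $s\in V$, an \emph{$s$-line} is a coset $x\langle s\rangle$. A bijection of $G$ is \emph{label-preserving} if it maps every $s$-line onto an $s$-line, for each $s\in V$.

\begin{definition}
An action of a group $H$ on the set $G$ is \emph{tame} if it has finite point stabilizers and finitely many orbits, and there is a constant $C$ such that every element of $H$ acts as a $C$-Lipschitz label-preserving bijection. It is \emph{standard} if it is free and some label-preserving bijection of $G$ conjugates it to an action by left translations.
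\end{definition}

Tameness passes to subgroups of finite index. A group with a tame standard action is isomorphic to a finite index subgroup of $G$.

\begin{thm}\label{tame}
Suppose $\Ga$ has no induced 4-cycle and $H\acts G$ is tame. Then the action of some finite index subgroup of $H$ is standard.
\end{thm}

This is the counterpart of the result on blow-up buildings in \cite[Section 7]{Huang}. The case $C=1$ recovers Huang's theorem on label-preserving geometric actions on the universal cover of the Salvetti complex. We do not reprove the other results of \cite{Huang}.

The proof of Theorem \ref{tame} uses only textbook facts: normal forms in RAAGs, Bass--Serre theory, the Milnor--\v Svarc lemma, and the fact that a group quasi-isometric to $\Z$ is virtually $\Z$. To pass to Theorem \ref{main} we need one more result, the vertex rigidity theorem of \cite{BKS,Huang17} (Theorem \ref{vertex}). It predates \cite{Huang}, is quoted there for the same purpose, and makes no assumption about 4-cycles.

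\subsection{Sketch of proof and organization of the paper}
Section \ref{s:prelim} collects the background.

\textit{Step 1} (Section \ref{s:factor}). In Theorem \ref{main}, a finite index subgroup of $H$ acts tamely on $G$. The stabilizer of a parallel class of lines then acts on a copy of $\Z$, and a counting argument shows that its image is virtually cyclic. It suffices to find a finite index subgroup which acts freely on $G$ and for which all these images are cyclic and act freely. We arrange this for one label $u$ at a time.

\textit{Step 2} (Section \ref{s:extension}). Let $L=\lk(u)$ and $\La=V\setminus\{u\}$. The group $H$ acts on the Bass--Serre tree of $G=G_\La*_{G_L}G_{\st(u)}$. By induction, each coset $R$ of $G_L$ has a virtually equivariant coordinate system $f\colon R\to G_L$. We extend $f$ over the coset of $G_\La$ containing $R$. On every coset of $G_L$, the extension either is a copy of $f$ or takes values in a coset of an abelian subgroup. This is the only place where 4-cycles matter.

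\textit{Step 3} (Section \ref{s:subgroup}). These maps define homomorphisms to $G_L$ from finite index subgroups of the vertex stabilizers. We pull back a single normal subgroup of $G_L$ under all of them at once. The resulting subgroups agree along the edges of the tree, and this yields the required subgroup of $H$.

Several ideas are borrowed. The reduction in Step 1, the induction over this splitting, the subgraphs $\La_s$ of Proposition \ref{extension}, and the need to keep translation lengths under control all come from \cite{Huang}. The model for Step 3, as for the corresponding part of \cite{Huang}, is \cite[Section 6]{HW12}. The extension in Step 2 is a relative of the canonical retraction of \cite{HW08}, especially in Shepherd's description by imitators \cite{Sh23}. The use of a finite index subgroup invariant under all standard retractions is due to Minasyan \cite[Section 4]{Minasyan}.

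The simplification has two sources. Minasyan's device gives the intersection property \eqref{intersection} in a few lines, in place of the connected intersection theorem. And since all our maps take values in the one group $G_L$, the matching needs no intermediate covers.

\section{Preliminaries}\label{s:prelim}

\subsection{Right-angled Artin groups and residues}
We identify a subset of $V$ with the subgraph it induces. The link $\lk(s)$ is the set of neighbours of $s$, and $\st(s)=\lk(s)\cup\{s\}$. For $J\subset V$, let $G_J=\langle J\rangle$ and let $\rho_J\colon G\to G_J$ be the retraction killing $V\setminus J$. Then $G_J$ is an isometrically embedded copy of $G(J)$, and $\rho_I\circ\rho_J=\rho_{I\cap J}$.

A \emph{$J$-residue} is a coset $xG_J$. It is a \emph{standard flat} if $J$ is a clique, possibly empty. A bijection $f$ between two $J$-residues is \emph{label-preserving} if it maps $s$-lines onto $s$-lines for all $s\in J$. It then maps $I$-residues onto $I$-residues for all $I\subset J$. If $r,s\in J$ are adjacent, then on each $\{r,s\}$-residue, a copy of $\Z^2$, the map $f$ sends rows to rows and columns to columns. So it is a product map there, and
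\begin{equation}\label{parallel}
f(xr)^{-1}f(xrs)=f(x)^{-1}f(xs)\in\langle s\rangle .
\end{equation}
A \emph{chart} on a $J$-residue $R$ is a label-preserving bijection $R\to G_J$.

Call a sequence $s_1,\dots,s_k$ in $V$ \emph{reduced} if, whenever $s_i=s_j$ with $i<j$, there is $l$ with $i<l<j$ and $s_l\notin\st(s_i)$. The normal form theorem \cite{Green,HM} says that $g\in G$ is nontrivial if and only if $g=s_1^{n_1}\cdots s_k^{n_k}$ for some nonempty reduced sequence and some nonzero integers $n_i$.

A bijection of $G$ is \emph{flat-preserving} if it maps each standard flat onto a standard flat. We quote vertex rigidity in the form given in \cite[Section 1]{HK}.

\begin{thm}[\cite{BKS,Huang17}]\label{vertex}
Suppose $\out(G)$ is finite and $G\not\cong\Z$. Every quasi-isometry $G\to G$ is at finite distance from exactly one flat-preserving bijection, and the distance is bounded in terms of $\Ga$ and the quasi-isometry constants.
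\end{thm}

\subsection{Stabilizers and actions on trees}
When $H$ acts on a set, $H_W$ denotes the setwise stabilizer of a subset $W$. A family of subgroups $N_W\le H_W$ is \emph{equivariant} if $N_{h(W)}=hN_Wh^{-1}$ for all $h\in H$. To specify such a family, it is enough to choose a normal subgroup of $H_W$ for one $W$ in each orbit.

\begin{lem}\label{stabilizers}
Let $H\acts G$ be tame.
\begin{enumerate}
\item $H$ is finitely generated and quasi-isometric to $G$.
\item There are finitely many orbits of residues. For each $J$-residue $R$, the action of $H_R$ on $R\cong G_J$ is tame. In particular $H_R$ is finitely generated.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Join $h(x)$ to $h(xs)$ for all $h\in H$, $x\in G$ and $s\in V$. The resulting simplicial graph contains the Cayley graph, and its edges join points at distance at most $C$. So it is connected, locally finite and quasi-isometric to $G$. The group $H$ acts on it properly and cocompactly, and the Milnor--\v Svarc lemma applies.

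(2) The $J$-residues form an $H$-invariant partition of $G$. Hence they fall into finitely many orbits, and two points of $R$ in the same $H$-orbit are in the same $H_R$-orbit. The other conditions are inherited.
\end{proof}

The next lemma is well known.

\begin{lem}\label{gluing}
Let $H$ act on a tree without inversions and with finite quotient. Let $N_v\le H_v$ be an equivariant family of finite index subgroups, indexed by the vertices. Suppose $N_v\cap H_e=N_w\cap H_e$ for every edge $e$ with endpoints $v,w$. Then there is a finite index subgroup $H'\le H$ with $H'\cap H_v=N_v$ for all $v$.
\end{lem}

\begin{proof}
In the quotient graph of groups, replace $H_v$ by $H_v/N_v$ and $H_e$ by $H_e/(N_v\cap H_e)$. By hypothesis the edge maps descend to injections, so we get a finite graph of finite groups. Its fundamental group $Q$ is virtually free \cite[II.2.6]{Serre}. The natural map $H\to Q$ restricts on each $H_v$ to a map with kernel $N_v$ and finite image. Let $H'$ be the preimage of a free subgroup of finite index in $Q$.
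\end{proof}

\section{Reduction to factor actions}\label{s:factor}

\subsection{From quasi-isometries to tame actions}
The argument of this subsection is the one in \cite[Section 4.1]{Huang}.

\begin{lem}\label{reduction}
Suppose $\Ga$ is star-rigid, $\out(G)$ is finite and $G\not\cong\Z$. If a finitely generated group $H$ is quasi-isometric to $G$, then a finite index subgroup of $H$ acts tamely on $G$.
\end{lem}

\begin{proof}
Let $q\colon H\to G$ be a quasi-isometry with quasi-inverse $\bar q$. For $h\in H$, the maps $x\mapsto q(h\bar q(x))$ are quasi-isometries with uniform constants. Replace each by the flat-preserving bijection of Theorem \ref{vertex}. By uniqueness, this defines an action of $H$ on $G$. By the uniform bound on distances, point stabilizers are finite, orbits are coarsely dense, and the bijections are uniform quasi-isometries, hence uniformly Lipschitz. It follows that every orbit meets a fixed finite ball.

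It remains to deal with labels. Being a quasi-isometry, each $h\in H$ preserves the dimension of standard flats. So for $x\in G$ there is a permutation $\alpha_{h,x}$ of $V$ with $h(x\langle s\rangle)=h(x)\langle\alpha_{h,x}(s)\rangle$ for all $s$. Two distinct lines through a point have adjacent labels exactly when they lie in a common standard flat, so $\alpha_{h,x}\in\aut(\Ga)$.

For $r\in\st(s)$, the points $x$ and $xs$ lie in the same standard flat $xG_{\{r,s\}}$, so $\alpha_{h,x}(\{r,s\})=\alpha_{h,xs}(\{r,s\})$. Thus $\alpha_{h,x}$ and $\alpha_{h,xs}$ agree on $\st(s)$, and they are equal by star-rigidity. Hence $\alpha_{h,x}$ is independent of $x$ and defines a homomorphism $H\to\aut(\Ga)$. Its kernel acts tamely.
\end{proof}

\subsection{Factor actions}
From now on $H\acts G$ is tame. Let $u\in V$ and let $P$ be a $\st(u)$-residue; we regard $u$ as part of the data of $P$. Since $G_{\st(u)}=G_{\lk(u)}\times\langle u\rangle$, each $u$-line in $P$ meets each $\lk(u)$-residue in $P$ exactly once. Let $Z_P$ be the set of $\lk(u)$-residues in $P$. The exponent sum of $u$ identifies $Z_P$ with $\Z$, and $H_P$ acts on it by $C$-Lipschitz bijections. Following \cite{HK}, we call this the \emph{factor action}. Its kernel is
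\[
K_P=\bigcap_{R\in Z_P}H_R .
\]

The proof below rests on the known fact that a bi-Lipschitz bijection of $\Z$ is close to an isometry \cite{BS}. It replaces the use of the semiconjugacy theorem of \cite{HK} in \cite[Section 4]{Huang}.

\begin{lem}\label{discrete}
$K_P$ has finite index in $H_R$ for each $R\in Z_P$, and $H_P/K_P$ is virtually $\Z$. In particular $K_P$ is finitely generated.
\end{lem}

\begin{proof}
Shift the identification $Z_P\cong\Z$ so that $R=0$. Let $h\in H_R$ and $k\in\Z$, and let $I$ be the interval of integers with endpoints $0$ and $k$. Suppose $h|_I$ attains its maximum at $a$. Then $h^{-1}(h(a)+1)$ lies outside $I$ and within $C$ of $a$. So $a$ is within $C$ of an endpoint of $I$, and $h(a)$ is within $C^2$ of $0$ or of $h(k)$. The same holds for the minimum. As $h(I)$ has $|k|+1$ elements, we get $|k|\le|h(k)|+2C^2$. Applying this to $h^{-1}$ gives $|h(k)|\le|k|+2C^2$.

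Hence the orbits of $H_R$ on $Z_P$ have uniformly bounded size. The finitely generated group $H_R$ has only finitely many subgroups of each finite index, so $K_P$ has finite index in $H_R$. It follows that the action of $H_P/K_P$ on $\Z$ is tame. By Lemma \ref{stabilizers}(1) this group is quasi-isometric to $\Z$, hence virtually $\Z$.
\end{proof}

A factor action is \emph{straight} if its image in $\sym(Z_P)$ is cyclic and acts freely. This property passes to finite index subgroups of $H$. The following criterion is a form of a result in \cite[Section 6]{HK}. We prove it in the manner of Haglund's atlases \cite{Haglund}.

\begin{lem}\label{straight}
If $H\acts G$ is tame and free, and all its factor actions are straight, then it is standard.
\end{lem}

\begin{proof}
For each $u$ and $P$, the image of $H_P$ in $\sym(Z_P)$ is an infinite cyclic group $\langle t\rangle$ acting freely with finitely many orbits. Choose orbit representatives $z_0,\dots,z_{k-1}$ and give $t^j(z_i)$ the number $jk+i$. Adding $1$ defines a permutation $\sigma_P$ of $Z_P$ which has a single orbit and commutes with $H_P$. Making one choice for each $H$-orbit, we can arrange $\sigma_{h(P)}=h\sigma_Ph^{-1}$ for all $h\in H$.

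For $x\in P$, let $x*u$ be the point where $x\langle u\rangle$ meets $\sigma_P(xG_{\lk(u)})$. The permutation $x\mapsto x*u$ of $G$ commutes with $H$, and its orbits are the $u$-lines. If $u$ and $s$ are adjacent, then $(xu^as^b)*u=xu^{a'}s^b$ with $a'$ independent of $b$, and symmetrically for $s$. So the permutations for $u$ and $s$ commute, and $*$ extends to a right action of $G$ on itself which commutes with $H$.

This action is transitive, because its orbits contain every line they meet. If $g=s_1^{n_1}\cdots s_k^{n_k}$ with all $n_i\neq0$, then $1*g=s_1^{m_1}\cdots s_k^{m_k}$ with all $m_i\ne0$. By the normal form theorem, $g\neq1$ implies $1*g\neq1$. Therefore $\phi(g)=1*g$ is a label-preserving bijection. Finally, if $h(1)=\phi(a)$, then $h(\phi(g))=\phi(a)*g=\phi(ag)$, so $\phi^{-1}h\phi$ is a left translation.
\end{proof}

\section{Extension of charts}\label{s:extension}
In this section and the next we fix $u\in V$ and put
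\[
L=\lk(u),\qquad \La=V\setminus\{u\}.
\]
The letters $R$, $P$ and $Y$ always denote an $L$-residue, a $\st(u)$-residue and a $\La$-residue respectively. Each $R$ lies in exactly one $P$ and exactly one $Y$. We will extend charts on $R$ in both directions.

\begin{definition}
Let $W$ be a residue and $F\colon W\to G_L$ a map. Let $H_F$ be the group of all $h\in H_W$ for which $F\circ h$ is a left translate of $F$. The formula
\[
F(h(x))=\theta_F(h)F(x)\qquad(x\in W)
\]
defines a homomorphism $\theta_F\colon H_F\to G_L$. We call $F$ \emph{periodic} if $H_F$ has finite index in $H_W$.
\end{definition}

For $g\in G_L$ and $h\in H$, the map $F'=g\,(F\circ h^{-1})$ on $h(W)$ is called a \emph{copy} of $F$. It satisfies
\begin{equation}\label{copy}
H_{F'}=hH_Fh^{-1},\qquad \theta_{F'}(hah^{-1})=g\,\theta_F(a)\,g^{-1}\quad(a\in H_F).
\end{equation}
Up to left translation, a periodic map has only finitely many copies on any given residue. Note also that a map on a $J$-residue is determined up to left translation by its \emph{increments} $F(x)^{-1}F(xs)$, where $s\in J$.

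\subsection{Extension along $u$-lines}
The next lemma takes the place of Kleiner's lemma in \cite[Section 4.2]{Huang}.

\begin{lem}\label{star}
Let $R\subset P$ and let $f_0$ be a periodic chart on $R$. Then the extension $f\colon P\to G_L$ of $f_0$ which is constant on $u$-lines is periodic.
\end{lem}

\begin{proof}
Since $K_P$ is finitely generated, it has a characteristic subgroup $A$ of finite index contained in $H_{f_0}$. Then $A$ is normal in $H_P$, and it has finitely many orbits on $R$ by Lemma \ref{discrete}. As $A$ permutes the $u$-lines of $P$, we have $A\le H_f$. By normality, $A\le H_{f\circ h}$ for every $h\in H_P$. So the increments of $f\circ h$ on $R$ define a function $c_h$ on the finite set $(A\backslash R)\times L$.

Taking $h=1$ shows that $f$ is Lipschitz. Hence the maps $f\circ h$ are uniformly Lipschitz, and there are only finitely many functions $c_h$. Since $f\circ h$ is constant on $u$-lines, it is determined by $c_h$ up to left translation. So $H_f$ has finite index in $H_P$.
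\end{proof}

\subsection{Extension over $\La$-residues}

\begin{prop}\label{extension}
Suppose $\Ga$ has no induced 4-cycle. Let $R\subset Y$, and suppose that the action on $Y$ of some finite index subgroup of $H_Y$ is standard. Then every periodic chart $f$ on $R$ extends to a periodic map $F\colon Y\to G_L$ such that
\begin{enumerate}
\item for $s\in L$, each $s$-line in $Y$ is mapped to a point or bijectively onto an $s$-line;
\item for each $L$-residue $R'\subset Y$, either $F|_{R'}$ is a copy of $f$, or $F(R')$ lies in a standard flat.
\end{enumerate}
\end{prop}

\begin{proof}
Use a chart to identify $Y$ with $G_\La$, so that $R=G_L$ and a finite index subgroup of $H_Y$ becomes a subgroup of $G_\La$ acting by left translations. Let $k<\infty$ be its index in $G_\La$, and let $M$ be the intersection of all subgroups of $G_\La$ of index at most $k$. Then $M$ has finite index in both $G_\La$ and $H_Y$, and every endomorphism of $G_\La$ maps $M$ into $M$. In particular $M$ is normal in $G_\La$, and each $\rho_J$ with $J\subset\La$ induces a retraction of $G_\La/M$ onto $MG_J/M$. An element fixed by the retractions for $I$ and $J$ is fixed by their composition, which is the retraction for $I\cap J$. Hence
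\[
MG_I\cap MG_J=MG_{I\cap J}\qquad(I,J\subset\La).
\]

For $s\in L$ put
\[
\La_s=L\cup(\lk(s)\setminus\{u\}),\qquad X_s=MG_{\La_s}\subset G_\La .
\]
Let $s,t\in L$ be distinct and non-adjacent. A vertex $r\in(\La_s\cap\La_t)\setminus L$ would give an induced 4-cycle $u,s,r,t$. So $\La_s\cap\La_t=L$, and for such $s,t$ we get
\begin{equation}\label{intersection}
X_s\cap X_t=MG_L .
\end{equation}

\textit{Definition of $F$.} Write $\rho=\rho_L$. We keep the $s$-increments of $f\circ\rho$ inside $X_s$ and discard all other increments. That is, for $x\in G_\La$ and $s\in\La$ we set
\[
c(x,s)=\begin{cases} f(\rho(x))^{-1}f(\rho(xs)) &\text{if } s\in L \text{ and } x\in X_s,\\ 1&\text{otherwise.}\end{cases}
\]
Then $c(x,s)\in\langle s\rangle\cap G_L$. We claim that $c(xr,s)=c(x,s)$ whenever $r,s\in\La$ are adjacent. We may assume $s\in L$. Then $r\in\La_s$, so $x\in X_s$ if and only if $xr\in X_s$. The claim now follows from $\rho(r)=1$ if $r\notin L$, and from \eqref{parallel} if $r\in L$.

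Since $r$ and $s$ commute, the claim gives $c(x,s)c(xs,r)=c(x,r)c(xr,s)$. Thus $c$, viewed as a labelling of the oriented edges of the Cayley graph of $G_\La$, has trivial product around every relator. So there is a unique map $F\colon G_\La\to G_L$ with
\[
F(1)=f(1),\qquad F(xs)=F(x)\,c(x,s).
\]
It extends $f$, because $R\subset X_s$ for all $s\in L$.

\textit{Periodicity.} We have $\rho(M)\subset M\cap G_L\le H_R$. So the elements $m\in M$ with $\rho(m)\in H_f$ form a finite index subgroup of $M$. For such $m$ we have $f(\rho(mx))=\theta_f(\rho(m))f(\rho(x))$ and $mX_s=X_s$. Hence $c(mx,s)=c(x,s)$ for all $x$ and $s$, which means that $m\in H_F$.

\textit{Properties (1) and (2).} Let $R'=xG_L$. Since $L\subset\La_s$, the residue $R'$ is either contained in $X_s$ or disjoint from it. Put $\Delta=\{s\in L\mid R'\subset X_s\}$. On an $s$-line in $R'$, the map $F$ is a left translate of $f\circ\rho$ if $s\in\Delta$, and is constant otherwise. This proves (1), and shows that $F(R')\subset F(x)G_\Delta$.

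If $\Delta$ is a clique, then (2) holds. If not, then \eqref{intersection} gives $R'=mG_L$ for some $m\in M$, and therefore $\Delta=L$. So $F|_{R'}$ is a left translate of $f\circ\rho|_{R'}$. On $R'$, the map $\rho$ is left multiplication by $\rho(m)m^{-1}$, which is an element of $M\le H$. Hence $F|_{R'}$ is a copy of $f$.
\end{proof}

\section{Construction of the finite index subgroup}\label{s:subgroup}
We prove Theorem \ref{tame} by induction on $|V|$. If $V=\emptyset$, then $H$ is finite and we take the trivial subgroup. So assume that $V\neq\emptyset$, that $\Ga$ has no induced 4-cycle, and that the theorem holds for its proper induced subgraphs. By Lemma \ref{stabilizers}, it applies to all the actions $H_R\acts R$ and $H_Y\acts Y$. In particular every $R$ has a periodic chart, and Proposition \ref{extension} applies to every $Y$.

\subsection{Two families of maps}
For one $P$ in each $H$-orbit, choose a periodic map $P\to G_L$ as in Lemma \ref{star}. Let $\CC$ be the set of all copies of these maps, and let $\CC_P$ consist of those with domain $P$. Each $\CC_P$ is nonempty, and finite up to left translation. Each $f\in\CC_P$ is constant on $u$-lines and restricts to a periodic chart on every $R\subset P$.

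As there are finitely many orbits of $L$-residues, these restrictions are exactly the copies of finitely many charts. Extend each of these finitely many charts by Proposition \ref{extension}. Let $\FF$ be the set of all copies of the extensions, and let $\FF_Y$ consist of those with domain $Y$. Each $\FF_Y$ is finite up to left translation, and its members satisfy Proposition \ref{extension}(1). Whenever $R\subset P\cap Y$, the following hold.
\begin{enumerate}
\item[(a)] Every $f\in\CC_P$ agrees on $R$ with some $F\in\FF_Y$.
\item[(b)] Every $F\in\FF_Y$ either agrees on $R$ with some $f\in\CC_P$, or maps $R$ into a standard flat.
\end{enumerate}

Choose an equivariant family of finite index subgroups $M_Y\le H_Y$ such that $M_Y$ acts freely on $Y$ and lies in $H_F$ for all $F\in\FF_Y$. This is possible by the induction hypothesis, and because only finitely many groups $H_F$ occur for each $Y$. Put
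\[
M_R=M_Y\cap H_R\quad(R\subset Y),\qquad M_P=\bigcap_{R\subset P}M_R\le K_P .
\]
The subgroups $M_R\cap K_P$ have uniformly bounded index in the finitely generated group $K_P$. So $M_P$ has finite index in $K_P$, and hence in $H_R$ for each $R\subset P$.

Let $R\subset P$ and $f\in\CC_P$. By (a), and because $f$ is constant on $u$-lines, $M_R\le H_f$. The map $f|_R$ is a bijection onto $G_L$, the group $M_R$ acts freely on $R$, and $M_P$ has finitely many orbits on $R$. Therefore:
\begin{enumerate}
\item[(c)] $\theta_f$ is injective on $M_R$, and $\theta_f(M_P)$ has finite index in $G_L$.
\end{enumerate}

\subsection{Matching subgroups along edges}

\begin{lem}\label{matching}
There are equivariant families of finite index subgroups $N_Y\le M_Y$ and $D_P\le M_P$ such that $N_Y\cap H_R=D_P$ whenever $R\subset P\cap Y$.
\end{lem}

\begin{proof}
A \emph{triple} $\tau=(R,f,F)$ consists of an $L$-residue $R\subset P\cap Y$ and maps $f\in\CC_P$ and $F\in\FF_Y$. Up to the action of $H$ and left translations of $f$ and of $F$, there are finitely many triples.

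By \eqref{copy} and (c), the subgroups $\theta_f(M_P)$, for all $P$ and all $f\in\CC_P$, form finitely many conjugacy classes of finite index subgroups of $G_L$. So they are finite in number, and there is $n\ge1$ such that all of them contain $s^n$ for all $s\in L$. Let $E$ be the kernel of the homomorphism $G_L\to(\Z/n\Z)^L$ given by exponent sums, and put
\[
U_\tau=\theta_f\bigl(\{h\in M_P\mid\theta_F(h)\in E\}\bigr),\qquad \Omega=\bigcap_\tau U_\tau .
\]
For the same reason, the $U_\tau$ form a finite, conjugation invariant collection of finite index subgroups. So $\Omega$ is normal and of finite index in $G_L$.

We claim that $s^n\in\Omega$ for all $s\in L$. Given a triple $\tau$, choose $h\in M_P$ with $\theta_f(h)=s^n$. Then $\langle h\rangle$ preserves the $s$-line $\ell=(f|_R)^{-1}(\langle s\rangle)$ and has exactly $n$ orbits on it. If $F(\ell)$ is a point, then $\theta_F(h)=1$. Otherwise $F$ maps $\ell$ bijectively onto a line $g\langle s\rangle$. Then $\langle\theta_F(h)\rangle$ preserves this line and has exactly $n$ orbits on it, so $\theta_F(h)=gs^{\pm n}g^{-1}$. In both cases $\theta_F(h)\in E$, so $s^n\in U_\tau$. This proves the claim. If $\Delta\subset L$ is a clique, then $E\cap G_\Delta$ is generated by the elements $s^n$ with $s\in\Delta$. Hence
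\begin{equation}\label{abelian}
E\cap gG_\Delta g^{-1}\subset\Omega\qquad\text{for all cliques $\Delta\subset L$ and all $g\in G_L$.}
\end{equation}

Now define
\begin{align*}
N_Y&=\{h\in M_Y\mid \theta_F(h)\in\Omega\text{ for all }F\in\FF_Y\},\\
D_P&=\{h\in M_P\mid \theta_f(h)\in\Omega\text{ for all }f\in\CC_P\}.
\end{align*}
These families are equivariant by \eqref{copy}. The subgroups have finite index, since left translates of a map impose the same condition. Let $R\subset P\cap Y$.

Suppose $h\in N_Y\cap H_R$, so that $h\in M_R$. By (a), $\theta_f(h)\in\Omega$ for all $f\in\CC_P$. Also by (a), every such $f$ belongs to a triple, so $\Omega\subset\theta_f(M_P)$. Since $\theta_f$ is injective on $M_R$, we get $h\in M_P$. Thus $h\in D_P$.

Conversely, suppose $h\in D_P$, so that $h\in M_Y\cap H_R$. Let $F\in\FF_Y$. If $F$ agrees on $R$ with some $f\in\CC_P$, then $\theta_F(h)=\theta_f(h)\in\Omega$. Otherwise, by (b), $F(R)\subset gG_\Delta$ for some $g\in G_L$ and some clique $\Delta\subset L$. For $x\in R$ we then have
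\[
\theta_F(h)=F(h(x))F(x)^{-1}\in gG_\Delta g^{-1}.
\]
Pick any $f\in\CC_P$. Since $\theta_f(h)\in\Omega\subset U_{(R,f,F)}$ and $\theta_f$ is injective on $M_P$, we also have $\theta_F(h)\in E$. So $\theta_F(h)\in\Omega$ by \eqref{abelian}. Thus $h\in N_Y$.
\end{proof}

\subsection{Proof of the main results}

\begin{proof}[Proof of Theorem \ref{tame}]
The presentation of $G$ gives $G=G_\La*_{G_L}G_{\st(u)}$. The Bass--Serre tree of this splitting has the residues $Y$ and $P$ as vertices and the residues $R$ as edges. So $H$ acts on it without inversions and with finite quotient.

Take $N_Y$ and $D_P$ from Lemma \ref{matching}. The group $D_P$ is normal in $H_P$ and has finite index in $K_P$, so $H_P/D_P$ is virtually $\Z$ by Lemma \ref{discrete}. Hence there is an equivariant family of finite index subgroups $N_P\le H_P$, containing $D_P$, such that $N_P/D_P$ is infinite cyclic. For $R\subset P\cap Y$ the group $H_R/D_P$ is finite, so
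\[
N_P\cap H_R=D_P=N_Y\cap H_R .
\]
By Lemma \ref{gluing}, there is a finite index subgroup $H^u\le H$ whose vertex stabilizers are the groups $N_Y$ and $N_P$. It acts freely on $G$, since each $N_Y$ acts freely on $Y$. The displayed equality also says that the cyclic group $N_P/D_P$ acts freely on $Z_P$. So the factor actions of $H^u$ with label $u$ are straight.

Carry out this construction for every $u\in V$. The finite index subgroup $\bigcap_{u\in V}H^u$ acts tamely and freely, and all its factor actions are straight. By Lemma \ref{straight} its action is standard. This completes the induction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
If $G\cong\Z$, then $H$ is virtually $\Z$. Otherwise, by Lemma \ref{reduction} and Theorem \ref{tame}, a finite index subgroup of $H$ has a tame standard action on $G$. It is therefore isomorphic to a finite index subgroup of $G$.
\end{proof}

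\end{document}
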